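\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bH{\mathbb H}\def\bR{\mathbb R}\def\bS{\mathbb S}
\def\bT{\mathbb T}\def\bZ{\mathbb Z}
\def\cL{\mathcal L}\def\cK{\mathcal K}\def\eps{\varepsilon}
\def\Pr{{\rm Pr}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Zygmund's inequality and Gaussian fourth moments\\ on the three-dimensional Heisenberg nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a restriction theorem with no loss in the eigenvalue for an open class of circle-invariant sub-Laplacians on the Heisenberg nilmanifold, including the canonical one. At a fixed non-zero central frequency, all normalised eigenfunctions are uniformly bounded in $L^p$ for every $p<6$, their fourth moments converge to the Gaussian value, and their sup-norms improve on H\"ormander's bound by a power. The same holds for Schr\"odinger operators on $\bT^2$ whose magnetic field has positive mean along every closed geodesic. The dependence of the $L^p$ bound on the central frequency is optimal, and the condition on the field is generically necessary.
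\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Uniform restriction estimates on the torus}
Whatever its eigenvalue, an eigenfunction $f$ of the Laplacian on $\bT^2=\bR^2/\bZ^2$ satisfies
\begin{equation}\label{zyg}
\|f\|_{L^4(\bT^2)}\le 5^{1/4}\|f\|_{L^2(\bT^2)}.
\end{equation}
This is Zygmund's inequality \cite{Zy}, see also \cite{Co}. It has only recently been extended beyond $L^4$. Xie and Zhang \cite{XZ} proved a uniform bound in $L^p$ for $p<6$, and the preprint \cite{Vo} deduces one for every finite $p$ from Vojta's height inequality. These proofs all use the expansion of $f$ over the lattice points of a circle.

Bahouri and Fischer \cite{BF} looked for a counterpart of \eqref{zyg} on the Heisenberg nilmanifold $M$. For eigenfunctions of the canonical sub-Laplacian $\cL_M$ with eigenvalue $\mu^2>0$, they proved
\begin{equation}\label{BF}
\|f\|_{L^4(M)}\le C_\epsilon\,\mu^{\frac12+\epsilon}\|f\|_{L^2(M)},
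\end{equation}
and showed that the exponent $1/2$ cannot be lowered.

We show that this loss comes only from oscillation along the centre. Once that oscillation is accounted for, Zygmund's inequality holds on $M$ for all $p<6$. It also survives large perturbations of the sub-Riemannian structure, for which no formula for the eigenfunctions is available.

\subsection{The setting and the main results}
Let $\bH_1$ be $\bR^2\times\bR$ with the law $(x,c)(x',c')=(x+x',c+c'+x_1x_2')$, and let $\Gamma$ be its subgroup of integer points. The quotient $M=\Gamma\backslash\bH_1$ is a circle bundle over $\bT^2$, of volume one for $dx\,dc$. Given $\alpha_1,\alpha_2\in C^\infty(\bT^2;\bR)$, we set
\[
S=\partial_c,\qquad X_1=\partial_{x_1}+\alpha_1S,\qquad X_2=\partial_{x_2}+(x_1+\alpha_2)S,\qquad \cL=-(X_1^2+X_2^2).
\]
The choice $\alpha=0$ gives $\cL_M$. In general,
\[
[X_1,X_2]=\beta S,\qquad \beta:=1+\partial_1\alpha_2-\partial_2\alpha_1,
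\]
and every smooth real function of mean one on $\bT^2$ arises as $\beta$. Our hypothesis is the geometric control condition of \cite{GH,MR}:
\begin{equation}\label{GC}\tag{GC}
\text{the mean of $\beta$ along every closed geodesic of $\bT^2$ is positive.}
\end{equation}
It holds whenever $X_1,X_2$ span a contact distribution, that is, when $\beta>0$. It also allows $\beta$ to change sign.

For $\lambda\in\bZ$, let $\Pr_\lambda$ be the orthogonal projector onto $L^2_\lambda(M)=\ker(S-2\pi i\lambda)$. It commutes with $\cL$. For $\lambda\ne0$ and $\mu\ge0$, we consider the joint spectral projector
\[
\Pi_{\mu,\lambda}:=1_{[\mu^2,\,\mu^2+|\lambda|]}(\cL)\,\Pr_\lambda .
\]

\begin{theorem}\label{main}
Assume \eqref{GC}, and let $2\le p<6$. There is a constant $C_p$, depending only on $p$ and $\beta$, such that for all $\lambda\in\bZ\setminus\{0\}$ and $\mu\ge0$,
\begin{equation}\label{Lp}
\|\Pi_{\mu,\lambda}\|_{L^2(M)\to L^p(M)}\le C_p|\lambda|^{\frac12-\frac1p}.
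\end{equation}
Moreover,
\begin{equation}\label{L6}
\|\Pi_{\mu,\lambda}\|_{L^2\to L^6}\le C|\lambda|^{\frac13}\log^{\frac16}(2+\mu),
\qquad
\|\Pi_{\mu,\lambda}\|_{L^2\to L^\infty}\le C\big(|\lambda|^{\frac12}+|\lambda|^{\frac16}\mu^{\frac13}\big).
\end{equation}
\end{theorem}

At Zygmund's exponent, the inequality becomes an asymptotic equality.

\begin{theorem}\label{gauss}
Assume \eqref{GC} and fix $\lambda\neq0$. If $\mu_n\to\infty$ and $u_n$ is an $L^2$-normalised function in the range of $\Pi_{\mu_n,\lambda}$, then
\[
\lim_{n\to\infty}\int_M|u_n|^4=2 .
\]
\end{theorem}

This is the fourth moment of a standard complex Gaussian, and so the value given by Berry's random wave model \cite{Be}. No subsequence is discarded, and no randomness is put into the operator.

Our first corollary says that an arbitrary eigenfunction loses only central derivatives.

\begin{corollary}\label{corS}
Assume \eqref{GC} and let $\cL f=\mu^2f$. If $2\le p<6$ and $s>1-\frac2p$, then
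\[
\|f\|_{L^p(M)}\le C_{p,s}\|(1+|S|)^sf\|_{L^2(M)}.
\]
If $\cL=\cL_M$, $2\le p\le6$ and $\epsilon>0$, then also
$\|f\|_{L^p}\le C_\epsilon(1+\mu)^\epsilon\|(1+|S|)^{\frac12-\frac1p}f\|_{L^2}$.
\end{corollary}

Since $|S|\le\cL_M$, the last estimate contains \eqref{BF}.

On $L^2_\lambda(M)$, the operator $\cL$ is a magnetic Laplacian on $\bT^2$ with field $2\pi\lambda\beta$. Up to gauge, every smooth magnetic Laplacian of non-zero flux has this form. We may add an electric potential.

\begin{corollary}\label{corV}
Assume \eqref{GC}, and fix $\lambda\ne0$ and $V\in L^\infty(\bT^2;\bR)$. The normalised solutions $u\in L^2_\lambda(M)$ of $(\cL+V)u=\mu^2u$, $\mu\ge1$, satisfy
\[
\|u\|_{L^p}\le C_p\quad(2\le p<6),\qquad \|u\|_{L^\infty}\le C\mu^{1/3},\qquad \|u\|_{L^4}^4\to2\quad\text{as }\mu\to\infty,
\]
with constants independent of $u$ and $\mu$.
\end{corollary}

Theorem \ref{main} is sharp in two respects.

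\begin{proposition}\label{sharp}
Let $\lambda\ne0$ and $2<p<\infty$.
\begin{enumerate}
\item If $\cL=\cL_M$ and $\mu^2=2\pi|\lambda|$, then $\|\Pi_{\mu,\lambda}\|_{L^2\to L^p}\ge c|\lambda|^{\frac12-\frac1p}$, with $c>0$ independent of $\lambda$.
\item Suppose that, for some family of parallel closed geodesics, the mean of $\beta$ has a simple zero as a function of the transverse coordinate. Then
\[
\limsup_{\mu\to\infty}\ \mu^{-\frac14(\frac12-\frac1p)}\|\Pi_{\mu,\lambda}\|_{L^2\to L^p}>0.
\]
\end{enumerate}
\end{proposition}

Condition \eqref{GC} is open, by Lemma \ref{lemGC} below, and so is the hypothesis of Part (2). Together they cover a dense set of fields, as one sees by applying Sard's theorem to $(1-t)\beta+t$ for small $t>0$. We do not treat the remaining fields. We also do not know whether \eqref{Lp} holds for some $p\ge6$, and we do not address moments of order higher than four.

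\subsection{A short account of related work}

\subsubsection{The elliptic framework}
On a compact surface, Sogge's estimates \cite{So1} bound a normalised eigenfunction by $\mu^{\frac12(\frac12-\frac1p)}$ in $L^p$ for $2\le p\le6$, and H\"ormander's bound is $\mu^{1/2}$ in $L^\infty$. Power savings and Gaussian fourth moments have mostly been obtained through symmetry or arithmetic, see for instance \cite{IS,HK}. Inequality \eqref{zyg} is stable under the addition of a potential \cite{BBZ}. A magnetic field of zero flux, on the other hand, can produce quasimodes that concentrate on closed geodesics \cite{LNS}. The construction behind Proposition \ref{sharp}(2) is of that type, and its adaptation to non-zero flux was anticipated in \cite{MR}.

\subsubsection{The sub-elliptic and magnetic frameworks}
The special role of the centre is already visible in M\"uller's restriction theorem on the Heisenberg group \cite{Mu}. Apart from \cite{BF}, the closest work is that of Morin and Rivi\`ere \cite{MR}. They proved quantum unique ergodicity at fixed $\lambda$ under \eqref{GC}, with the rate $\mu^{-1/2}$ for a constant field. We exploit the mechanism they identified: the field slowly turns the velocity, so that a wave cannot linger in a rational direction. For constant fields on hyperbolic surfaces at the critical energy, Chabert and Lefeuvre \cite{CL} derived a power saving in $L^\infty$ from quantitative equidistribution. We know of no earlier uniform $L^p$ bound for variable fields.

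\subsubsection{Outline of the argument}
A positive commutator in the manner of Mourre \cite{Mo} shows that the momentum of an eigenfunction $u$ is spread over a circle, down to very small scales. An operator version of van der Corput's second derivative test then bounds the Fourier coefficients of $|u|^2$, for frequencies up to the order of $\mu/|\lambda|$. As a result, few small discs carry more than their share of the mass.

Hezari and Rivi\`ere \cite{HR} and Sogge \cite{So2} observed that bounds on the mass of small discs improve $L^p$ estimates. We apply their idea at a scale that depends on the point, chosen by a stopping time as in the high-low method of Guth, Maldague and Wang \cite{GMW}. For Theorem \ref{gauss}, the uniform bounds allow us to apply the div-curl lemma \cite{Mur} to conserved currents built from $u$.

\subsection{Organisation and notation}
Section \ref{basic} gathers the tools, and Section \ref{proofs} proves the results stated above. Two standard arguments are given in the appendix.

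We write $\|\cdot\|_p$ for the norm of $L^p(M)$ and $\|\cdot\|=\|\cdot\|_2$. The scalar product $(\cdot,\cdot)$ is linear in its first entry. We set
\[
\theta=\tfrac12-\tfrac1p,\qquad \chi_k(x)=e^{2\pi ik\cdot x},\qquad y^\perp=(-y_2,y_1).
\]
The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $\beta$ and $p$ unless we say otherwise.

\section{Notation and preliminary facts}\label{basic}

\subsection{The momentum operators}
Complex conjugation commutes with $\cL$ and exchanges $\lambda$ and $-\lambda$, so we assume $\lambda\ge1$. Set $D_j=-iX_j$ and $D=(D_1,D_2)$. An element $u$ of $L^2_\lambda(M)$ is determined by the function $u(x,0)$ on $\bR^2$, and $|u|$ is a function on $\bT^2$. In this description,
\begin{equation}\label{gauge}
D=-i\nabla+2\pi\lambda a,\qquad a=(\alpha_1,x_1+\alpha_2),\qquad \partial_1a_2-\partial_2a_1=\beta .
\end{equation}
Thus $\cL$ is elliptic on $L^2_\lambda(M)$, with discrete spectrum and smooth eigenfunctions.

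Given $\omega\in\bS^1$, we put $P=\omega\cdot D$, $Q=\omega^\perp\cdot D$ and $b=2\pi\lambda\beta$. On $L^2_\lambda(M)$,
\begin{equation}\label{CCR}
\cL=P^2+Q^2,\qquad i[P,Q]=b,\qquad D\chi_k=\chi_k(D+2\pi k).
\end{equation}
For $y\in\bR^2$, the operator $T_y=e^{iy\cdot D}$ is composition with a measure-preserving diffeomorphism of $M$, which lifts the translation by $y$. Integrating \eqref{CCR} gives
\begin{equation}\label{flow}
T_yDT_{-y}=D+y^\perp\int_0^1b(x+ty)\,dt .
\end{equation}
In particular, $e^{itP}$ grows polynomially on each Sobolev space. The functions of $P$ used below are integrals of $e^{itP}$ against exponentially decaying kernels, so they preserve smoothness.

\subsection{Commutators}
Let $z=\tau\pm iL$ with $\tau\in\bR$ and $L\ge1$. We write
\[
R=R(z)=(P-z)^{-1},\qquad g(t)=\arctan\frac{t-\tau}{L}.
\]
By \eqref{CCR},
\begin{equation}\label{commR}
[Q,R]=-iRbR,\qquad[\cL,R]=-iR(Qb+bQ)R .
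\end{equation}

\begin{lemma}\label{lemg}
We have $[Q,g(P)]=iL\,R^*(b+E)R$, where $E$ is a bounded operator of norm $\lesssim\lambda/L$.
\end{lemma}

\begin{proof}
Write $b=\sum_kb_k\chi_k$ and $\eta_k=2\pi k\cdot\omega$. The identity
\[
[Q,F(P)]=i\sum_kb_k\chi_k\int_0^1F'(P+s\eta_k)\,ds
\]
holds for $F(t)=e^{i\sigma t}$ by \eqref{flow}. Hence it holds for $g(t)=\int_0^\infty e^{-L\sigma}\sin(\sigma(t-\tau))\,d\sigma/\sigma$. Since $g'(t)=L|t-z|^{-2}$ and $R^*\chi_k=\chi_k(P+\eta_k-\bar z)^{-1}$, we obtain
\[
[Q,g(P)]=iL\,R^*\Big(\sum_kb_k\chi_km_k(P)\Big)R,\qquad
m_k(t)=\int_0^1\frac{(t+\eta_k-\bar z)(t-z)}{|t+s\eta_k-z|^2}\,ds .
\]
With $w=t+s\eta_k-z$, the integrand is $(1+(1-s)\eta_k/\bar w)(1-s\eta_k/w)$, and $|w|\ge L$. So $|m_k-1|\lesssim|k|^2/L$. We conclude since $\sum_k|k|^2|b_k|\lesssim\lambda$.
\end{proof}

\subsection{The control condition and local estimates}
The next two lemmas are proved in the appendix. The first makes \eqref{GC} uniform.

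\begin{lemma}\label{lemGC}
Condition \eqref{GC} holds if and only if there are $\kappa,T_0>0$ such that $\int_0^T\beta(x+t\omega)\,dt\ge\kappa T$ for all $T\ge T_0$, $x\in\bT^2$ and $\omega\in\bS^1$.
\end{lemma}

The second is a rescaled form of Sogge's estimates, and does not require \eqref{GC}.

\begin{lemma}\label{lemloc}
Let $\mu^{-1}\le r\le\min(1,\mu/\lambda)$, and let $B\subset B^*\subset\bR^2$ be concentric discs of radii $r$ and $2r$. For smooth $u\in L^2_\lambda(M)$, set
\[
m(B)=\|u\|_{L^2(B^*)}+\frac r\mu\|(\cL-\mu^2)u\|_{L^2(B^*)}.
\]
Then
\[
\|u\|_{L^p(B)}\lesssim r^{-2\theta}(\mu r)^{\theta/2}m(B)\quad(2\le p\le6),\qquad
\|u\|_{L^\infty(B)}\lesssim(\mu/r)^{1/2}m(B).
\]
\end{lemma}

\section{Proofs of the main results}\label{proofs}

We assume \eqref{GC} in Sections \ref{seckey}--\ref{seccor}.

\subsection{A key property of the eigenfunctions}\label{seckey}
Let $1\le\lambda\le\mu$. We call a smooth function $u\in L^2_\lambda(M)$ \emph{admissible} if $f=(\cL-\mu^2)u$ satisfies
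\[
\|u\|\le1,\qquad\|f\|\le\lambda,\qquad\|Df\|\le2\lambda\mu .
\]
As $\|Dv\|^2=(\cL v,v)$, this implies $\|Du\|\le2\mu$. For the same reason, unit vectors in the range of $\Pi_{\mu,\lambda}$ are admissible. Both main theorems rest on the following estimate.

\begin{theorem}\label{key}
If $u$ is admissible and $k\in\bZ^2$ satisfies $0<2\pi|k|\le\mu/\lambda$, then
\[
\Big|\int_M\chi_k|u|^2\Big|\lesssim\Big(\frac{\lambda}{\mu|k|}\Big)^{1/2}.
\]
\end{theorem}

For $\cL_M$, these Fourier coefficients are given by Laguerre functions \cite{BF}, and the bound reflects their classical decay. In general we deduce it from the fact that the momentum of $u$ does not concentrate.

\begin{proposition}\label{mourre}
There is $C_0\ge1$, depending only on $\beta$, with the following property. If $u$ is admissible, $\omega\in\bS^1$, and $z=\tau\pm iL$ with $|\tau|\le\mu/2$ and $L\ge C_0\lambda$, then
\[
\|R(z)u\|\lesssim(L\mu)^{-1/2},\qquad\|QR(z)u\|\lesssim1+(\mu/L)^{1/2}.
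\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{mourre}]
The implicit constants in this proof do not depend on $C_0$.

\emph{Step 1: splitting into two directions.} Set
\[
q=\sqrt{\mu^2-\tau^2}\ge\frac\mu2,\qquad\omega_\pm=\frac{\tau\omega\pm q\omega^\perp}\mu,\qquad u_\pm=\frac12\Big(u\pm\frac{Qu}q\Big),\qquad v_\pm=Ru_\pm .
\]
Then $Ru=v_++v_-$. Since $[\cL,Q]=-i(Pb+bP)$, admissibility gives
\begin{equation}\label{a}
\|u_\pm\|\lesssim1,\qquad\|(\cL-\mu^2)u_\pm\|\lesssim\lambda,\qquad\|v_\pm\|\lesssim1/L .
\end{equation}
Next,
\[
(Q\mp q)u_\pm=\pm\frac1{2q}(Q^2-q^2)u=\pm\frac1{2q}\big(f-(P-\tau)(P+\tau)u\big).
\]
As $R(P-\tau)$ has norm at most one, it follows that
\begin{equation}\label{b}
\|RQu_\pm\mp qv_\pm\|\lesssim1 .
\end{equation}
We also have $\|(P-\tau)v_\pm\|\lesssim1$, and $\|[Q,R]u_\pm\|\lesssim\lambda/L^2\le1$ by \eqref{commR}. This gives the first of the estimates
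\begin{equation}\label{c}
\|(D-\mu\omega_\pm)v_\pm\|\lesssim1,\qquad\|(\cL-\mu^2)v_\pm\|\lesssim1+\frac{\lambda\mu}L\|v_\pm\| .
\end{equation}
The second follows from the first, together with \eqref{commR} and \eqref{a}.

\emph{Step 2: a lower bound for $(\beta v_\pm,v_\pm)$.} Let
\[
F(x)=\frac1{T_0}\int_0^{T_0}(T_0-t)\beta(x+t\omega_\pm)\,dt .
\]
Then $\|F\|_{C^1}\lesssim1$, and by Lemma \ref{lemGC},
\[
\beta+\omega_\pm\cdot\nabla F=\frac1{T_0}\int_0^{T_0}\beta(x+t\omega_\pm)\,dt\ge\kappa .
\]
For smooth $v$, integration by parts gives
\[
\Im\big((\cL-\mu^2)v,Fv\big)=\Re\sum_j\big(D_jv,(\partial_jF)v\big).
\]
Taking $v=v_\pm$ and using \eqref{a} and \eqref{c}, we find
\[
\mu\big|\big((\omega_\pm\cdot\nabla F)v_\pm,v_\pm\big)\big|\lesssim\frac1L+\frac{\lambda\mu}L\|v_\pm\|^2 .
\]
Therefore
\begin{equation}\label{lower}
(\beta v_\pm,v_\pm)\ge\Big(\kappa-\frac{C\lambda}L\Big)\|v_\pm\|^2-\frac C{L\mu}.
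\end{equation}

\emph{Step 3: an upper bound.} Since $g$ is bounded, \eqref{a} gives $|([\cL,g(P)]u_\pm,u_\pm)|\lesssim\lambda$. On the other hand, $[\cL,g(P)]=Q[Q,g(P)]+[Q,g(P)]Q$. By Lemma \ref{lemg} and \eqref{b},
\begin{align*}
([\cL,g(P)]u_\pm,u_\pm)&=iL\big((b+E)v_\pm,RQu_\pm\big)+iL\big((b+E)RQu_\pm,v_\pm\big)\\
&=\pm2iLq\big((b+E)v_\pm,v_\pm\big)+O(L\lambda\|v_\pm\|).
\end{align*}
The error is $O(\lambda)$. Dividing by $Lq\lambda$, we get
\begin{equation}\label{upper}
|(\beta v_\pm,v_\pm)|\lesssim\frac1{L\mu}+\frac1L\|v_\pm\|^2 .
\end{equation}
If $C_0$ is large enough, \eqref{lower} and \eqref{upper} yield $\|v_\pm\|^2\lesssim1/(L\mu)$. The bound for $QRu$ then follows from \eqref{c}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Take
\[
\omega=\frac k{|k|},\qquad\gamma=2\pi|k|,\qquad\tau=-\frac\gamma2,\qquad L=C_0\Big(\frac{\lambda\mu}\gamma\Big)^{1/2},\qquad z=\tau+iL .
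\]
Then $|\tau|\le\mu/2$ and $C_0\lambda\le L\le C_0\mu$. By \eqref{CCR}, $[\cL,\chi_k]=2\gamma\chi_k(P-\tau)$. The operator
\[
G=\frac12\chi_k\big(R(z)+R(\bar z)\big)=\chi_k\frac{P-\tau}{(P-\tau)^2+L^2}
\]
has norm at most $1/(2L)$, so $|([\cL,G]u,u)|\le\lambda/L$. By \eqref{commR},
\[
2\gamma\chi_k=[\cL,G]+2\gamma L^2\chi_kR(z)R(\bar z)+\frac i2\sum_{w\in\{z,\bar z\}}\chi_kR(w)(Qb+bQ)R(w).
\]
We apply this identity to $u$ and take the scalar product with $u$. In the terms containing resolvents, we write $\chi_kR(w)=R(w+\gamma)\chi_k$ and move $R(w+\gamma)$ to the other side. Proposition \ref{mourre} applies at the four points $\pm\gamma/2\pm iL$, and gives
\[
\gamma|(\chi_ku,u)|\lesssim\frac\lambda L+\frac{\gamma L^2}{L\mu}+\frac{\lambda\mu}{L\mu}.
\]
Hence $|(\chi_ku,u)|\lesssim\lambda/(\gamma L)+L/\mu\lesssim(\lambda/(\mu\gamma))^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

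\subsubsection{The mass of small discs}
Fix an even Schwartz function $\Phi\ge0$ on $\bR^2$ such that $\Phi\ge1$ on the disc of radius $3$ about the origin, and $\widehat\Phi(\xi)=\int\Phi(x)e^{-2\pi ix\cdot\xi}dx$ vanishes for $2\pi|\xi|\ge1$. Put $\Phi_r=r^{-2}\Phi(\cdot/r)$ and $c_0=\int\Phi$.

Let $u$ be admissible and $\lambda/\mu\le r\le1$. Summing the bound of Theorem \ref{key}, and its square, over $0<2\pi|k|\le1/r$ gives
\begin{equation}\label{var}
\big\||u|^2*\Phi_r-c_0\|u\|^2\big\|_\infty\lesssim\Big(\frac\lambda{\mu r^3}\Big)^{1/2},
\qquad
\big\||u|^2*\Phi_r-c_0\|u\|^2\big\|_2^2\lesssim\frac\lambda{\mu r}.
\end{equation}

\subsubsection{The case $\lambda\le\mu$}
Let $u$ be a unit vector in the range of $\Pi_{\mu,\lambda}$. For a dyadic square $\square\subset[0,1)^2$ of side $r$, let $\square^*$ be the concentric disc of radius $2r$. We call $\square$ \emph{heavy} if
\[
\int_{\square^*}|u|^2>(c_0+25)r^2 .
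\]
The unit square is not heavy. On a heavy square we have $|u|^2*\Phi_r\ge c_0+25$. By \eqref{var} and Chebyshev's inequality, the heavy squares of side $r\ge\lambda/\mu$ have total area $\lesssim\lambda/(\mu r)$.

Let $r_0\le1$ be the power of two in $[\lambda/\mu,2\lambda/\mu)$. Starting from the unit square, we divide a square into four whenever its side exceeds $r_0$ and none of the four pieces is heavy. This ends with a partition into squares which are not heavy. Those of side $r$ have total area $\lesssim\lambda/(\mu r)$. Indeed, for $r>r_0$ each of them has a heavy quarter, and for $r=r_0$ the bound is trivial.

Let $\square$ be a square of the partition, of side $r$, and let $B$ be the concentric disc of radius $r$. Since $\square$ is not heavy and $\|f\|\le\lambda\le\mu$, we have $m(B)\lesssim r$. For $2\le p\le6$, Lemma \ref{lemloc} gives
\[
\int_\square|u|^p\lesssim r^2(\mu r)^{\frac{p-2}4}.
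\]
Summing over the partition, we obtain
\[
\|u\|_p^p\lesssim\lambda\sum_{\substack{r_0\le r\le1\\ r\text{ dyadic}}}(\mu r)^{\frac{p-6}4}\lesssim
\begin{cases}\lambda^{\frac{p-2}4}&\text{if }p<6,\\ \lambda\log(2\mu/\lambda)&\text{if }p=6.\end{cases}
\]
This proves \eqref{Lp} and the first bound in \eqref{L6}, in fact with the power of $\lambda$ halved.

For the sup-norm, take $r=(\lambda/\mu)^{1/3}$. The first bound in \eqref{var} gives $m(B)\lesssim r$ for every disc $B$ of radius $r$. So $\|u\|_\infty\lesssim(\mu r)^{1/2}=\lambda^{1/6}\mu^{1/3}$ by Lemma \ref{lemloc}.

\subsubsection{End of the proof}
Suppose now that $\lambda>\mu$, and set $\mu'=\max(\mu,\sqrt\lambda)$. A unit vector $u$ in the range of $\Pi_{\mu,\lambda}$ satisfies $\|(\cL-\mu'^2)u\|\le\lambda$. We apply Lemma \ref{lemloc} with $\mu'$ and $r=\mu'/\lambda$, to a cover of the unit square by discs of bounded overlap. Since $\sum_Bm(B)^2\lesssim1$, we get
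\[
\|u\|_p\lesssim\lambda^{3\theta/2}(\mu')^{-\theta}\le\lambda^\theta\quad(2\le p\le6),\qquad\|u\|_\infty\lesssim\lambda^{1/2}.
\]
Theorem \ref{main} is proved. \qed

\medskip

We record how to pass to quasimodes. Let $K_j=\|\Pi_{\sqrt j,\lambda}\|_{L^2\to L^p}$, and let $v\in L^2_\lambda(M)$ be in the domain of $\cL$. Decomposing the spectrum into the intervals $[j,j+1)$ and using the Cauchy--Schwarz inequality, we have for any $\beta$
\begin{equation}\label{sum}
\|v\|_p\lesssim\Big(\sum_{j\ge0}\frac{K_j^2}{1+|j-\mu^2|^2}\Big)^{1/2}\big(\|v\|+\|(\cL-\mu^2)v\|\big).
\end{equation}
The sum may be restricted to those $j$ with $1_{[j,j+1)}(\cL)v\neq0$.

\subsection{Proof of Theorem \ref{gauss}}\label{secgauss}
We prove that $\|u\|_4^4\to2$ along any sequence of unit vectors $u$ which are admissible up to a fixed factor, with $\lambda$ fixed and $h=1/\mu\to0$. Constants may now depend on $\lambda$ and on this factor, and we may pass to subsequences. By Theorem \ref{main} and \eqref{sum}, the sequence is bounded in $L^5$.

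\subsubsection{Localisation in momentum}
For $\phi\in C_c^\infty(\bR^2)$, write $\phi(\zeta)=\int\check\phi(y)e^{iy\cdot\zeta}dy$ and set
\[
v_\phi=\int_{\bR^2}\check\phi(y)\,T_{hy}v\,dy,\qquad\text{so that}\qquad\|v_\phi\|_p\le\|\check\phi\|_{L^1}\|v\|_p .
\]
By this bound and a diagonal argument, we may assume that all the limits and weak limits below exist.

It follows from \eqref{flow} that $\partial_{y_j}T_y=i(D_j+O(|y|))T_y$ and $T_yT_{y'}=(1+O(|y||y'|))T_{y+y'}$, the errors being multiplication operators. Consequently, in $L^4$,
\begin{equation}\label{calc}
hD_ju_\phi=u_{\zeta_j\phi}+o(1),\qquad(u_\psi)_\phi=u_{\phi\psi}+o(1).
\end{equation}
The map $v\mapsto v_\phi$ is a semiclassical pseudodifferential operator with principal symbol $\phi$, and $(h^2\cL-1)u=O(h^2)$. Hence $u_\phi=o(1)$ if $\phi=0$ on $\bS^1$, and $u_\phi=u+o(1)$ if $\phi=1$ on $\bS^1$. This holds in $L^2$, and then in $L^4$ by interpolation with $L^5$. The same statements hold for $\bar u$.

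Each sequence $u_\phi$ is again admissible, up to a factor depending on $\phi$. Indeed, \eqref{flow} gives $T_{-hy}\cL T_{hy}=|D+hm_y|^2$, where $m_y$ is a function with $\|m_y\|_{C^2}\lesssim|y|$, and $\|D_jD_ku\|\lesssim\mu^2$ by ellipticity.

Let $\nu$ be the probability measure on $\bS^1$ defined by $(u_\phi,u)\to\int\phi\,d\nu$. Then $(T_{hy}u,u)\to\int e^{iy\cdot\zeta}d\nu$, so the spectral measure of $hP$ in the state $u$ converges to the image of $\nu$ under $\zeta\mapsto\omega\cdot\zeta$. Proposition \ref{mourre} with $\tau=0$ and $L=\sigma\mu$ gives $\nu\{|\omega\cdot\zeta|<\sigma\}\lesssim\sigma$ for all $\omega$ and $\sigma>0$. Thus $\nu$ has a bounded density on $\bS^1$.

\subsubsection{Products of two factors}

\begin{lemma}\label{two}
Weakly in $L^2(M)$, we have $u_\phi\overline{u_\psi}\rightharpoonup\int\phi\bar\psi\,d\nu$ and $u_\phi u_\psi\rightharpoonup0$.
\end{lemma}

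\begin{proof}
The first limit follows from Theorem \ref{key}, applied to $u_\phi$, and polarisation.

Let $\Psi(\psi)\in L^2_{2\lambda}(M)$ be the weak limit of $u\,u_\psi$. It depends only on the restriction of $\psi$ to $\bS^1$. Put $\phi^-(\zeta)=\phi(-\zeta)$. Transposing $T_{hy}$ and using \eqref{calc}, we get $u_\phi u_\psi\rightharpoonup\Psi(\phi^-\psi)$. For smooth $w$, the first limit gives
\[
|(\Psi(\phi^-\psi),w)|\le\lim\|u_\phi\|\,\|u_\psi w\|=\|\phi\|_{L^2(\nu)}\|\psi\|_{L^2(\nu)}\|w\| .
\]
Any $F\in C^\infty(\bS^1)$ factors as $\phi^-\psi$ with $\psi=(|F|^2+\eps)^{1/4}$. Letting $\eps\to0$ gives $\|\Psi(F)\|\lesssim\|F\|_{L^1(\bS^1)}$. Hence $\Psi(F)=\int F(\omega)\Psi_\omega\,d\omega$, for a bounded measurable family $\Psi_\omega\in L^2_{2\lambda}(M)$.

For smooth $v,w$, the current $J(v,w)=h(w\,Dv-v\,Dw)$ satisfies
\begin{equation}\label{cons}
D\cdot J(v,w)=h\big(w\,(\cL-\mu^2)v-v\,(\cL-\mu^2)w\big).
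\end{equation}
For $(v,w)=(u_\phi,u_\psi)$, the right-hand side tends to zero in $L^1$, while $J\rightharpoonup-2\Psi(\zeta\phi^-\psi)$ by \eqref{calc}. So $\omega\cdot D\Psi_\omega=0$ for almost every $\omega$, that is, $\Psi_\omega$ is invariant under $T_{t\omega}$.

We conclude by a shearing argument going back to Furstenberg \cite{Fu}. On $L^2_{2\lambda}(M)$, formula \eqref{flow} reads
\[
T_{t\omega}Q-QT_{t\omega}=B_tT_{t\omega},\qquad B_t(x)=4\pi\lambda\int_0^t\beta(x+s\omega)\,ds .
\]
For large $t$, we have $B_t\gtrsim t$ by Lemma \ref{lemGC}, and $|\nabla B_t|\lesssim t$. So for smooth $w_1,w_2\in L^2_{2\lambda}(M)$,
\[
(T_{t\omega}w_1,w_2)=(T_{t\omega}Qw_1,w_2/B_t)-(T_{t\omega}w_1,Q(w_2/B_t))=O(1/t).
\]
Thus $T_{t\omega}$ tends weakly to zero on $L^2_{2\lambda}(M)$, and $\Psi_\omega=0$.
\end{proof}

\subsubsection{The support of the fourth cumulant}
Set $v^1=v^2=u$ and $v^3=v^4=\bar u$. We define distributions in the variables $\zeta^1,\dots,\zeta^4\in\bR^2$ by
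\[
W(\phi_1\otimes\dots\otimes\phi_4)=\lim\int_M\prod_{i=1}^4v^i_{\phi_i},\qquad
C_{ij}(\phi_i\otimes\phi_j)=\lim\int_Mv^i_{\phi_i}v^j_{\phi_j},
\]
and
\[
\cK=W-C_{12}\otimes C_{34}-C_{13}\otimes C_{24}-C_{14}\otimes C_{23}.
\]
They are supported where all the $\zeta^i$ lie on $\bS^1$. Since $C_{12}=C_{34}=0$, we have
\begin{equation}\label{cum}
\lim\|u\|_4^4=W(1)=2+\cK(1).
\end{equation}
The integral over $M$ of $hD$ applied to a product vanishes. By the Leibniz rule and \eqref{calc}, this gives
\begin{equation}\label{mom}
(\zeta^1+\dots+\zeta^4)W=0,\qquad(\zeta^i+\zeta^j)C_{ij}=0 .
\end{equation}

We now use the div-curl lemma of Murat and Tartar \cite{Mur}. It states that if $J_n\rightharpoonup J$ and $J_n'\rightharpoonup J'$ in $L^2_{loc}(\bR^2)$, and their divergences are precompact in $H^{-1}_{loc}$, then $J_n\wedge J_n'\to J\wedge J'$ as distributions.

Let $\{i,j,k,l\}=\{1,2,3,4\}$. Consider $J(v^i_{\phi_i},v^j_{\phi_j})$ and $J(v^k_{\phi_k},v^l_{\phi_l})$ as vector fields on $\bR^2$, by setting $c=0$. They are bounded in $L^2_{loc}$. By \eqref{gauge} and \eqref{cons}, their divergences are bounded in $L^{4/3}_{loc}$, which embeds compactly in $H^{-1}_{loc}$. By \eqref{calc} and Lemma \ref{two}, the first converges weakly to the constant vector $C_{ij}((\zeta^i-\zeta^j)\phi_i\otimes\phi_j)$, and likewise the second. Their wedge product is periodic. Integrating it over $\bT^2$, we obtain
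\[
\Delta\,(W-C_{ij}\otimes C_{kl})=0,\qquad\text{where}\quad\Delta=(\zeta^i-\zeta^j)\wedge(\zeta^k-\zeta^l).
\]
As $\Delta=(\zeta^i-\zeta^j)\wedge((\zeta^i+\zeta^k)-(\zeta^j+\zeta^l))$, it annihilates $C_{ik}\otimes C_{jl}$ by \eqref{mom}. In the same way it annihilates $C_{il}\otimes C_{jk}$. Therefore $\Delta\cK=0$ for each of the three pairings.

By \eqref{mom}, a point of the support of $\cK$ consists of four unit vectors of sum zero. Such vectors cancel in pairs, say $\zeta^j=-\zeta^i$ and $\zeta^l=-\zeta^k$, and then $\Delta=4\zeta^i\wedge\zeta^k$. Hence
\begin{equation}\label{supp}
\operatorname{supp}\cK\subset\{\zeta^i=\pm\zeta^1\text{ for all }i\}.
\end{equation}

\subsubsection{End of the proof}
Let $N$ be a large integer and $n\ge\lambda$ an even multiple of $N$. Choose real functions $\phi_1,\dots,\phi_n$ with sum one near $\bS^1$, supported in discs of radius $O(1/n)$ about $n$ equally spaced points of $\bS^1$, and with derivatives of order $d$ bounded by $C_dn^d$. We take this family invariant under $\zeta\mapsto-\zeta$. By \eqref{supp} and H\"older's inequality,
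\begin{equation}\label{diag}
|\cK(1)|\lesssim\limsup_{h\to0}\sum_{j=1}^n\|u_{\phi_j}\|_4^4 .
\end{equation}

We use a classical pointwise square function bound, compare \cite{Cor}. If $\sum|c_j|^2=1$ and $\phi=\sum c_j\phi_j$, Plancherel's formula gives $\int|\check\phi(y)|^2(1+|y|/n)^4dy\lesssim n^{-2}$. By the Cauchy--Schwarz inequality and duality in $\ell^2$, every $w\in L^2_\lambda(M)$ satisfies
\[
\sum_j|w_{\phi_j}|^2(x)\lesssim n^{-2}\int_{\bR^2}|w|^2(x+hy)(1+|y|/n)^{-4}dy .
\]
The weight $(1+|y|)^{-4}$ is dominated by a summable combination of translates of $\Phi$. Therefore
\begin{equation}\label{sq}
\sum_j\|w_{\phi_j}\|_4^4\lesssim\big\||w|^2*\Phi_{nh}\big\|_2^2 .
\end{equation}

Split the indices into $N$ blocks $I$ of $n/N$ consecutive integers. For each block choose $\psi_I$, independent of $n$, with values in $[0,1]$, supported in a disc of radius $O(1/N)$, and equal to one on the supports of the $\phi_j$ with $j\in I$. Let $w=u_{\psi_I}$. Then $u_{\phi_j}=w_{\phi_j}+o(1)$ in $L^4$ for $j\in I$, and $\lim\|w\|^2=\int\psi_I^2\,d\nu\lesssim1/N$. Since $w$ is admissible up to a factor depending on $N$, \eqref{sq} and \eqref{var} give
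\[
\limsup_{h\to0}\sum_{j\in I}\|u_{\phi_j}\|_4^4\lesssim\frac1{N^2}+\frac{C_N}n .
\]
We insert this in \eqref{diag}, let $n\to\infty$, and then let $N\to\infty$. This gives $\cK(1)=0$, and Theorem \ref{gauss} follows from \eqref{cum}. \qed

\subsection{Proof of the corollaries}\label{seccor}

\begin{proof}[Proof of Corollary \ref{corS}]
Let $f_\lambda=\Pr_\lambda f$. For $p<6$, we have $\|f_\lambda\|_p\lesssim(1+|\lambda|)^\theta\|f_\lambda\|$. For $\lambda\ne0$ this is Theorem \ref{main}. For $\lambda=0$ it is the uniform bound on $\bT^2$, given by \eqref{zyg} for $p\le4$ and by \cite[Theorem 1.2]{XZ} for $p<6$.

The Hausdorff--Young inequality along the fibres and Minkowski's inequality give $\|f\|_p\le(\sum_\lambda\|f_\lambda\|_p^{p'})^{1/p'}$. The first claim follows by H\"older's inequality, since $1/p'=1/2+\theta$ and $(1+|\lambda|)^{\theta-s}$ is in $\ell^{1/\theta}$ for $s>2\theta$.

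For $\cL_M$, the eigenvalues on $L^2_\lambda(M)$, $\lambda\neq0$, are $2\pi|\lambda|(2\ell+1)$ with $\ell\ge0$ an integer, see \cite{BF}. By the divisor bound, only $O_\epsilon((1+\mu)^\epsilon)$ of the $f_\lambda$ are non-zero, and $f_0$ has $O_\epsilon((1+\mu)^\epsilon)$ Fourier modes. The second claim follows from the triangle inequality and the $L^6$ bound in \eqref{L6}, interpolated with $L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corV}]
We have $\|(\cL-\mu^2)u\|\le\|V\|_\infty$, so the two bounds follow from \eqref{sum} and Theorem \ref{main}. Let $u'=1_{[-N,N]}(\cL-\mu^2)u$. By \eqref{sum}, $\|u-u'\|_4=O(N^{-1/2})$. For fixed large $N$, Section \ref{secgauss} applies to $u'/\|u'\|$. It remains to let $N\to\infty$.
\end{proof}

\subsection{Proof of the sharpness statements}

\subsubsection{The power of the central frequency}
The eigenvalue $\mu^2=2\pi\lambda$ of $\cL_M$ on $L^2_\lambda(M)$ has multiplicity $\lambda$, see \cite{BF}. The kernel of its projector is therefore at least $\lambda$ at some point of the diagonal, and there is a normalised eigenfunction $u$ with $\|u\|_\infty\ge\lambda^{1/2}$. Lemma \ref{lemloc} with $r=1/\mu$ and H\"older's inequality give $\|u\|_\infty\lesssim\lambda^{1/p}\|u\|_p$. This proves Proposition \ref{sharp}(1).

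\subsubsection{A trapped beam}
Here constants may depend on $\lambda$. Take orthonormal coordinates $(s,y)\in(\bR/\ell\bZ)\times(-\delta,\delta)$ on a cylinder in $\bT^2$, so that the simple zero is on the closed geodesic $y=0$. The bundle is trivial over the cylinder, and there
\[
\cL=(-i\partial_s+A_1)^2+(-i\partial_y+A_2)^2,\qquad\partial_sA_2-\partial_yA_1=b .
\]
After a change of gauge, $A_1$ depends only on $y$ and $A_2$ has mean zero in $s$. Then $-A_1'$ is the mean of $b$ in $s$. So $A_1'(0)=0$ and $d:=A_1''(0)\ne0$.

Let $j\in\frac{2\pi}\ell\bZ$ be large, with its sign chosen so that $\xi=j+A_1(0)$ satisfies $\xi d>0$. Put $\eps=(\xi d)^{-1/4}$ and $y=\eps t$. Taylor's formula gives
\[
e^{-ijs}\cL e^{ijs}=\xi^2-\frac{2i}{d\eps^4}\partial_s+\frac1{\eps^2}(-\partial_t^2+t^2)+\frac1\eps\big(c_1t^3-2iA_2(s,0)\partial_t\big)+\mathcal R_\eps .
\]
Here $c_1$ is a constant, and $\mathcal R_\eps$ is a differential operator in $(s,t)$ whose coefficients are $O(1+t^4)$ uniformly in $\eps$.

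Let $w_0=e^{-t^2/2}$. Since $t^3w_0$ is odd, there is a polynomial multiple $w_1$ of $w_0$ with $(-\partial_t^2+t^2-1)w_1=-c_1t^3w_0$. There is also a periodic function $H$ with $H'(s)=-dA_2(s,0)$. With $\eta\in C_c^\infty(-\delta,\delta)$ equal to one near $0$, set
\[
v=\eta(y)e^{ijs}\big(w_0(t)+\eps w_1(t)+\eps^3H(s)w_0'(t)\big),\qquad\mu^2=\xi^2+\eps^{-2}.
\]
All the negative powers of $\eps$ cancel in $(\cL-\mu^2)v$, and the cut-off contributes exponentially small terms. As $\mu$ is comparable to $\eps^{-4}$, we obtain
\[
\|(\cL-\mu^2)v\|\lesssim\|v\|,\qquad\|v\|_p\gtrsim\eps^{-\theta}\|v\|\gtrsim\mu^{\theta/4}\|v\| .
\]
If $\|\Pi_{\mu,\lambda}\|_{L^2\to L^p}$ were $o(\mu^{\theta/4})$, then \eqref{sum} would give $\|v\|_p=o(\mu^{\theta/4})\|v\|$. This contradiction proves Proposition \ref{sharp}(2). \qed

\appendix

\section{The geometric control condition}

We prove Lemma \ref{lemGC}. The stated inequality clearly implies \eqref{GC}.

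Conversely, assume \eqref{GC}. For each $(x,\omega)$, the mean of $\beta(x+t\omega)$ over $[0,T]$ has a positive limit as $T\to\infty$. This limit is $1$ in an irrational direction, and is the mean along a closed geodesic otherwise. By continuity and compactness, there is $T_1$ such that every $(x,\omega)$ admits a time $T\in[1,T_1]$ with $\int_0^T\beta(x+t\omega)\,dt>1$. Concatenating such segments, we get for all $T>0$
\[
\int_0^T\beta(x+t\omega)\,dt\ge\frac T{T_1}-1-T_1\|\beta\|_\infty .
\]
The lemma follows with $\kappa=1/(2T_1)$. \qed

\section{Local Sogge estimates}

We use the following semiclassical form of the estimates of Sogge \cite{So1}, due to Koch, Tataru and Zworski \cite[Sections 3 and 5]{KTZ}. Let $B_1\subset B_2$ be the discs of radii $1$ and $2$ about the origin.

\begin{theorem}\label{KTZ}
Let $A$ range over a bounded subset of $C^\infty(\overline{B_2};\bR^2)$, let $0<h\le1$, and set $\mathcal P_h=|-ih\nabla+A|^2-1$. Then, with $C$ independent of $A$ and $h$, every smooth $v$ satisfies
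\[
h^{1/6}\|v\|_{L^6(B_1)}+h^{1/2}\|v\|_{L^\infty(B_1)}\le C\big(\|v\|_{L^2(B_2)}+h^{-1}\|\mathcal P_hv\|_{L^2(B_2)}\big).
\]
\end{theorem}

The hypotheses of \cite{KTZ} hold because, over each point, the symbol vanishes simply on a circle of radius one. The estimates are stated there for functions localised in phase space. One reduces to that case by cutting off $v$ in space and in frequency, the remainders being controlled by ellipticity and Sobolev embedding.

\begin{proof}[Proof of Lemma \ref{lemloc}]
Let $x_0$ be the centre of $B$. A change of gauge replaces $a(x_0+y)$ in \eqref{gauge} by $y^\perp\int_0^1t\beta(x_0+ty)\,dt$. Set $x=x_0+ry$ and $h=1/(\mu r)\le1$. Then $\mu^{-2}(\cL-\mu^2)$ becomes $\mathcal P_h$, with
\[
A(y)=\frac{2\pi\lambda r}\mu\,y^\perp\int_0^1t\beta(x_0+rty)\,dt .
\]
Since $r\le1$ and $\lambda r\le\mu$, these potentials are bounded in $C^\infty(\overline{B_2})$. As $h^{-1}\mu^{-2}=r/\mu$, Theorem \ref{KTZ} gives the cases $p=6$ and $p=\infty$ after scaling back. The range $2\le p\le6$ follows by H\"older's inequality.
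\end{proof}

\end{document}
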